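\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\A{\mathbb{A}}\def\C{\mathbb{C}}\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}\def\PP{\mathbb{P}}
\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}\def\cV{\mathcal{V}}\def\cX{\mathcal{X}}
\def\fA{\mathfrak{A}}\def\fp{\mathfrak{p}}\def\fm{\mathfrak{m}}
\def\bfX{\boldsymbol{X}}\def\bfY{\boldsymbol{Y}}
\def\ov#1{{\overline{#1}}}
\def\h{\mathrm{h}}\def\hcan{\widehat{\mathrm{h}}}\def\Np{\mathrm{N}\fp}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Sharp Bounds for Reductions Modulo Primes]
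{Sharp Bounds for the Variation Modulo Primes of the Number of Zeros of a Polynomial System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary system of integer polynomials in $m\ge2$ variables, of degree at most $d\ge 2$ and length at most $H$, let $T$ and $T_p$ be the numbers of isolated zeros in characteristic zero and in characteristic $p$. We prove that
$$
\prod_p p^{|T_p-T|}\le d^{md^m}H^{md^{m-1}((m+1)d-m)},
$$
and that the logarithm of this bound is asymptotically attained as soon as $d$ or $H$ tends to infinity. We also give a version for sparse systems over number fields, whose exponents are mixed volumes and are again optimal.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine by how much the number of solutions of a system of polynomial equations can change under reduction modulo primes.

Let $F_1,\ldots,F_s\in\Z[X_1,\ldots,X_m]$ have degree at most $d$ and logarithmic height at most $h$, and suppose that they have a finite number $T$ of common complex zeros. D'Andrea, Ostafe, Shparlinski and Sombra~\cite[Theorem~2.1]{DOSS} have shown that there are exactly $T$ zeros over $\ov\F_p$ unless $p$ divides a positive integer $\fA$ with
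\begin{equation}\label{eq:old}
\log\fA\le(11m+4)d^{3m+1}h+(55m+99)\log((2m+5)s)\,d^{3m+2}.
\end{equation}
For $T=0$, the arithmetic Nullstellensatz~\cite{DKS} gives a bound with main term of order $d^mh$. Elliott and Schost~\cite{ES} have recently treated zero sets of any dimension, and preserve the Chow forms of their equidimensional parts outside an integer of height $O(m^{14}shd^{3m+4})$. Liu~\cite{Liu} bounds the primes of non-reduced reduction of a projective variety with an optimal dependence on the height of the variety. Combined with the B\'ezout inequalities, this gives a main term of order $d^{2m-1}h$ for the primes at which two zeros collide. These results leave open:
\begin{itemize}
\item the best possible bound in terms of the equations,
\item the size of the change at the exceptional primes,
\item the dependence on the individual degrees and heights, see~\cite[Remark~2.3]{DOSS}, and on the Newton polytopes.
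\end{itemize}
The second question has a simple answer when a nonzero resultant or discriminant is available. For instance, the $p$-adic order of the resultant of two univariate polynomials bounds the number of their common roots modulo $p$, see~\cite{GGIS}. For a general system, however, these invariants vanish.

In Theorem~\ref{thm:dense} we construct an integer $\fA$ whose order at \emph{every} prime bounds the change in the number of isolated zeros. No assumption is made on the system. The bound for $\fA$ has the shape of Mahler's inequality for the discriminant~\cite{Mah}, and Theorem~\ref{thm:asymp} shows that the constants in both of its terms are best possible. It is a special case of Theorem~\ref{thm:mixed}, which allows different Newton polytopes and heights. We deduce a bound for components of any dimension in Corollary~\ref{cor:codim}, and one for periodic points in Theorem~\ref{thm:per}.

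If each exceptional prime is counted only once, as in~\eqref{eq:old}, then our coefficient of $h$ is still optimal over a suitable number field. Over $\Q$, we prove that it is optimal within a factor $2$, and exactly optimal under the $abc$ conjecture (Theorem~\ref{thm:rad}).

The proof combines an arithmetic B\'ezout inequality, organised like the intersection algorithm of St\"uckrad and Vogel~\cite{SV}, with three classical tools. These are the trace formula for Bezoutians~\cite{SS}, Grothendieck's connectedness theorem~\cite{SGA}, and the Koszul argument behind the Cayley--Bacharach theorems in~\cite{GH,EL}. The main observation is that simple zeros are controlled by a Jacobian, and multiple zeros by two interpolation determinants. The latter contribute twice as much height per point, but multiple zeros are also counted twice in the B\'ezout inequality.

\section{Isolated Zeros Modulo Primes}

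\subsection{Notation}

We write $\bfX=(X_1,\ldots,X_m)$, with $m\ge1$. Let $K$ be a number field of degree $n$, with ring of integers $\cO_K$. The \emph{length} of a Laurent polynomial over $K$ is the sum of the absolute values of its coefficients, maximised over the embeddings $K\hookrightarrow\C$. Its \emph{support} is the set of exponents of its monomials.

Let $U$ be either the affine space $\A^m$ or the torus $\mathbb{G}_{\mathrm m}^m$ over $\cO_K$. Let $\cV\subseteq U$ be the subscheme defined by regular functions $F_1,\ldots,F_s$ on $U$. For a maximal ideal $\fp$ of $\cO_K$, with residue field $\F_\fp$ and norm $\Np$, we denote by $Z$ and $Z_\fp$ the sets of isolated points of $\cV(\ov K)$ and of $\cV(\ov\F_\fp)$, and we put
$$
T=\#Z,\qquad T_\fp=\#Z_\fp.
$$

Choose an embedding $\ov K\hookrightarrow\ov K_\fp$. Let $v$ be the valuation of $\ov K_\fp$ with $v(K^\times)=\Z$, and $\ov\cO$ its valuation ring. A point $\xi$ is \emph{integral} if it lies in $U(\ov\cO)$, and we then write $\ov\xi\in U(\ov\F_\fp)$ for its reduction.

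\begin{definition}
Let $\lambda_\fp$ be $T$ minus the number of points of $Z_\fp$ that are reductions of integral points of $Z$. Let $\nu_\fp$ be the number of irreducible components of $\cV(\ov\F_\fp)$ that are not contained in the closure of the generic fibre of $\cV$. The \emph{defect} at $\fp$ is $\delta_\fp=\max\{\lambda_\fp,\nu_\fp\}$.
\end{definition}

These numbers do not depend on the embedding. The closure of a component of positive dimension has no isolated points in its fibres. Hence $-\lambda_\fp\le T_\fp-T\le\nu_\fp$, and so
\begin{equation}\label{eq:defect}
|T_\fp-T|\le\delta_\fp .
\end{equation}

\subsection{Bounding the change in the number of zeros}

For $d\ge2$ we set
$$
\kappa(1,d)=2d,\qquad \kappa(m,d)=md^{m-1}\bigl((m+1)d-m\bigr)\quad(m\ge2).
$$

\begin{theorem}\label{thm:dense}
Let $F_1,\ldots,F_s\in\Z[\bfX]$ have degree at most $d\ge2$ and length at most $H\ge1$. Let $T$ and $T_p$ be the numbers of their isolated common zeros in $\C^m$ and in $\ov\F_p^m$. There is a positive integer $\fA$ with
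$$
\log\fA\le\kappa(m,d)\log H+md^m\log d
$$
such that $|T_p-T|\le\ord_p\fA$ for every prime $p$. Moreover, if the complex zero set is finite and $p\nmid\fA$, then the zero set in $\ov\F_p^m$ consists of exactly $T$ points.
\end{theorem}

For polynomials of height at most $h$ we can take $\log H=h+m\log(d+1)$. Since $\kappa(m,d)\le m(m+1)d^m$, the bound~\eqref{eq:old} is replaced by
$$
\log\fA\le m(m+1)d^mh+m(m^2+m+1)d^m\log(d+1).
$$
The theorem also says something about primes of moderate size, without exceptions: $|T_p-T|\le\varepsilon d^m$ whenever $p\ge(dH^{m+1})^{m/\varepsilon}$.

For the general statement we consider polytopes $Q_0,\ldots,Q_m\subset\R^m$ of one of two kinds.
\begin{itemize}
\item \emph{Affine case.} Here $U=\A^m$ and $Q_j$ is $d_j$ times the standard simplex, where the $d_j$ are positive integers with $d_0\ge\sum_{j=1}^m(d_j-1)$.
\item \emph{Toric case.} Here $U=\mathbb{G}_{\mathrm m}^m$, the polytopes $Q_1,\ldots,Q_m$ are lattice polytopes of dimension $m$ containing $0$, and $Q_0=Q_1+\cdots+Q_m$.
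\end{itemize}
Let $D_j$ be the mixed volume of the $m$ polytopes $Q_i$, $i\ne j$, normalised so that $D_j=\prod_{i\ne j}d_i$ in the affine case.

\begin{theorem}\label{thm:mixed}
Let $s\ge m$ and $H_1,\ldots,H_m\ge1$, and let $F_1,\ldots,F_s$ have coefficients in $\cO_K$. For $j\le m$, assume that $F_j$ has support in $Q_j$ and length at most $H_j$. For $i>m$, assume that $F_i$ has support in $Q_0\cap\cdots\cap Q_m$ and length at most $\min_jH_j$. Then
$$
\frac1n\sum_\fp\delta_\fp\log\Np\le D_0\log D_0+\sum_{j=1}^m(D_0+D_j)\log H_j .
$$
\end{theorem}

For example, for Laurent polynomials of length at most $H$ supported in one lattice polytope of volume $D/m!>0$, the bound is $D\log D+m(m+1)D\log H$.

\begin{cor}\label{cor:codim}
With $F_1,\ldots,F_s$ as in Theorem~\ref{thm:dense} and $1\le c\le m$, let $T^{(c)}$ and $T_p^{(c)}$ be the sums of the degrees of the irreducible components of codimension $c$ of the zero sets in $\C^m$ and in $\ov\F_p^m$. Then
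$$
\sum_p\bigl|T_p^{(c)}-T^{(c)}\bigr|\log p\le\kappa(c,d)\bigl(\log H+d\log(c+1)\bigr)+cd^c\log d.
$$
\end{cor}

Until the end of \S\ref{sec:proof} we work under the hypotheses of Theorem~\ref{thm:mixed}. We write $Z=Z'\sqcup Z''$, where $Z'$ is the set of \emph{simple} zeros, at which the Jacobian matrix of $F_1,\ldots,F_s$ has rank $m$, and $Z''$ is the set of \emph{multiple} isolated zeros.

\subsection{Preliminaries}

In the affine case let $\cX=\PP^m_{\cO_K}$. In the toric case let $\cX$ be a smooth projective toric scheme over $\cO_K$ whose fan refines the normal fan of $Q_0$. Each $Q_j$ gives a line bundle $L_j$ on $\cX$, generated by the monomials $\bfX^a$, $a\in Q_j\cap\Z^m$. These monomials define a morphism with finite fibres on $U$. So $L_j$ is nef and big on every subvariety of a fibre of $\cX$ that meets $U$, and all mixed degrees of such a subvariety with respect to the $L_j$ are positive integers, see~\cite[\S\S1.6, 2.2]{Laz}.

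Let $H_0\ge H_1\cdots H_m$. At each complex embedding we give $L_j$ the metric
$$
\|G(x)\|=\frac{|G(x)|}{H_j\max_{a\in Q_j\cap\Z^m}|x^a|},\qquad j=0,\ldots,m.
$$
This is a multiple of the canonical metric, and a uniform limit of smooth semipositive metrics. For $I\subseteq\{0,\ldots,m\}$ and an integral closed subscheme $\cC\subseteq\cX$ of Krull dimension $\#I$, let $\h_I(\cC)$ be the height of $\cC$ with respect to the $L_j$, $j\in I$. It extends linearly to cycles. For $\xi\in U(\ov K)$, let $\hcan(\xi)$ be the absolute logarithmic Weil height of the projective point $(\xi^a)_{a\in Q_0\cap\Z^m}$. We use the following standard facts, see~\cite{BGS,Zha} and~\cite[Chapters~5 and~7]{Mai}.
\begin{enumerate}
\item[(H1)] If $\cC$ lies in the fibre over $\fp$, then $\h_I(\cC)=\deg_I(\cC)\log\Np$, where $\deg_I$ is the mixed degree over $\F_\fp$. If $\cC$ is the closure of a Galois orbit $P\subset U(\ov K)$, then $\h_{\{0\}}(\cC)=n\sum_{\xi\in P}(\hcan(\xi)+\log H_0)$.
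\item[(H2)] If $j\in I$ and $G$ is a global section of $L_j$ of norm at most $1$ that does not vanish identically on $\cC$, then $\h_{I\setminus\{j\}}(\dv(G|_\cC))\le\h_I(\cC)$.
\item[(H3)] The canonical height of a toric scheme is zero, so that $\h_{\{0,\ldots,m\}}(\cX)=n\sum_{j=0}^mD_j\log H_j$.
\end{enumerate}
Applying (H2) repeatedly to monomials, we see that $\h_I(\cC)\ge0$.

\subsection{Successive intersections}

We construct a finite rooted tree. Its nodes at level $k$ are pairs $(\cC,I)$ as above, where $\cC$ meets $U$, $\#I=m+1-k$, and $F_j$ vanishes on $\cC$ for all $j\in\{1,\ldots,m\}\setminus I$. The root is $(\cX,\{0,\ldots,m\})$.

A node is a leaf if $I=\emptyset$ or if all the $F_i$ vanish on $\cC$. Otherwise, let $i$ be the \emph{least} index such that $F_i$ does not vanish on $\cC$. Put $j=i$ if $i\le m$, and $j=\max I$ if $i>m$. Then $j\in I$, and $F_i$ is a section of $L_j$ of norm at most $1$. The children of the node are the pairs $(\cC',I\setminus\{j\})$, where $\cC'$ runs over the components of $\dv(F_i|_\cC)$ that meet $U$, each repeated according to its multiplicity. The index $0$ is removed last, so $I=\{0\}$ at level $m$.

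Let $\gamma_\fp$ be the sum of $\deg_I(\cC)$ over the leaves contained in the fibre over $\fp$. Let $Y$ be the finite set of points of $\cV(\ov K)\setminus Z$ that lie on a leaf of level $m$. We put $\mu_\xi=1$ for $\xi\in Z'\cup Y$ and $\mu_\xi=2$ for $\xi\in Z''$.

\begin{lemma}\label{lem:bezout}
We have $\nu_\fp\le\gamma_\fp$, $\#(Z\cup Y)\le D_0$, and
\begin{equation}\label{eq:bezout}
\frac1n\sum_\fp\gamma_\fp\log\Np+\sum_{\xi\in Z\cup Y}\mu_\xi\bigl(\hcan(\xi)+\log H_0\bigr)\le\sum_{j=0}^mD_j\log H_j.
\end{equation}
\end{lemma}

\begin{proof}
A node that contains a point of $\cV$ is a leaf or has a child containing this point. Applying this to generic points, we see that the closure of every irreducible component of $\cV$ is a leaf. Since mixed degrees are positive, this gives $\nu_\fp\le\gamma_\fp$.

Let $P$ be an isolated point of the scheme $\cV_K$, and suppose that its closure occurs only once as a leaf. Then the nodes containing $P$ form a single chain $\cC_0\supset\cdots\supset\cC_m$. Let $G_k$ be the polynomial used to cut $\cC_{k-1}$. We claim that $\cC_k$ is defined near $P$ by the ideal $(G_1,\ldots,G_k)$. Indeed, by induction this ideal defines near $P$ a scheme with support $\cC_k$ and multiplicity one. This scheme is a complete intersection, so it has no embedded components and is reduced. Taking $k=m$ shows that $P$ is simple. Thus the closure of a multiple zero occurs at least twice.

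By (H2) and the nonnegativity of heights, the sum of the heights of the leaves is at most the height of the root. Now (H1) and (H3) give~\eqref{eq:bezout}. The tree does not depend on $H_0$, and letting $H_0\to\infty$ gives $\#(Z\cup Y)\le D_0$.
\end{proof}

From now on we take $H_0=D_0H_1\cdots H_m$.

The next lemma deals with isolated zeros whose reduction is not isolated. We use Grothendieck's connectedness theorem~\cite[Exp.~XIII, Th\'eor\`eme~2.1]{SGA} in the following form. Let $B$ be the spectrum of a complete Noetherian local domain of dimension $r\ge3$, and let $f\neq0$ vanish at its closed point. Then any two components of $V(f)$ are joined by a chain of components whose consecutive intersections have dimension at least $r-2$.

\begin{lemma}\label{lem:connect}
Let $\xi\in Z$ be integral, with $\ov\xi\notin Z_\fp$. Then $\ov\xi=\ov\eta$ for an integral point $\eta\in Y$, or $\ov\xi$ lies on a leaf of level $m$ contained in the fibre over $\fp$.
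\end{lemma}

\begin{proof}
Let $x\in U$ be the closed point given by $\ov\xi$. Let $\Pi$ be the union of the components of $\cV$ other than the closures of isolated zeros. By assumption, $\Pi$ has dimension at least $1$ at $x$. It is enough to find a leaf of level $m$ that passes through $x$ and whose generic point lies in $\Pi$.

We work in $S=\Spec\widehat\cO_{U,x}$, and keep the names $\cV$ and $\Pi$ for their inverse images. For an irreducible closed set $B\subseteq S$, let $i(B)$ be the least $i$ such that $F_i$ does not vanish on $B$. If there is none, put $i(B)=\infty$ and $F_\infty=0$. We call the components of $B\cap V(F_{i(B)})$ the \emph{successors} of $B$. Let $\cB_0=\{S\}$, and let $\cB_{k+1}$ be the set of successors of the members of $\cB_k$.

The formal branches at $x$ of a node $\cC$ all have dimension $\dim\cC$ and dominate $\cC$. So, by induction on $k\le m-1$, the members of $\cB_k$ cover $\cV$ and have dimension at least $m+1-k$, and those not contained in $\cV$ are branches of nodes of level $k$.

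Join two members of $\cB_k$ when their intersection has dimension at least $m-k$. We show by induction that this graph is connected for $k\le m-1$. Assume this for some $k\le m-2$. By Grothendieck's theorem, the successors of any one member of $\cB_k$ are connected to each other in $\cB_{k+1}$. Now let $B,B'\in\cB_k$ be joined, with $i(B)\le i(B')$. The set $B\cap B'\cap V(F_{i(B')})$ has a component of dimension at least $m-k-1$. The polynomial $F_{i(B)}$ vanishes on it, because either $i(B)=i(B')$ or $F_{i(B)}$ vanishes on $B'$. So this component lies in a successor of $B$ and in a successor of $B'$, which completes the induction.

Some member of $\cB_{m-1}$ is not contained in $\Pi$, since the closure of $\xi$ is not. We can even find $B\in\cB_{m-1}$ with $B\not\subseteq\Pi$ and $\dim(B\cap\Pi)\ge1$. This follows from the connectedness if some member lies in $\Pi$, and otherwise from the fact that the members cover $\Pi$. As $\dim B\ge2$, we have $B\not\subseteq\cV$. Hence $B$ is a branch of a node $\cC$ of level $m-1$ that is not a leaf. Since $\dim\cC=2$, the set $\cC\cap\Pi$ has a component of dimension $1$ through $x$. Its closure is a child of $\cC$, and is the required leaf.
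\end{proof}

\subsection{Simple zeros}

Fix $\fp$ and an embedding $\ov K\hookrightarrow\ov K_\fp$. Let $E$ be the maximal unramified extension of $K_\fp$, with valuation ring $\cO_E$. An extension of $E$ of degree $e$ is totally ramified, with value group $e^{-1}\Z$. Integral points that are conjugate over $E$ have the same reduction. We put
$$
v_0(\xi)=\min_{a\in Q_0\cap\Z^m}v(\xi^a),
$$
which is zero when $\xi$ is integral.

Let $R''$ be the number of points of $Z_\fp$ that are reductions of points of $Z''$. Let $R'$ be the number of the other points of $Z_\fp$ that are reductions of points of $Z'$. Then
\begin{equation}\label{eq:lambda}
\lambda_\fp=(\#Z'-R')+(\#Z''-R'').
\end{equation}

\begin{lemma}\label{lem:trace}
Let $G_1,\ldots,G_m\in\cO_E[\bfX]$ have Jacobian determinant $J$. Let $\xi\in\ov\cO^m$ be a common zero with $J(\xi)\ne0$, and put $e=[E(\xi):E]$. Then $v(J(\xi))\ge1-1/e$. If $v(J(\xi))<1$, then $\ov\xi$ is an isolated zero of the reduced system, and every integral zero with reduction $\ov\xi$ is conjugate to $\xi$ over $E$.
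\end{lemma}

\begin{proof}
Write $G_j(\bfX)-G_j(\bfY)=\sum_kb_{j,k}(\bfX,\bfY)(X_k-Y_k)$ over $\cO_E$, and let $b=\det(b_{j,k})$. Then $b(\xi,\xi)=J(\xi)$, and Cramer's rule gives
\begin{equation}\label{eq:cramer}
(X_k-\xi_k)\,b(\bfX,\xi)\in(G_1,\ldots,G_m)\,\cO_{E(\xi)}[\bfX].
\end{equation}
Likewise, $b$ vanishes at any pair of distinct common zeros. So, for $g\in E(\xi)$, the polynomial
$$
P_g=\Tr_{E(\xi)/E}\bigl(g\,b(\bfX,\xi)/J(\xi)\bigr)\in E[\bfX]
$$
satisfies $P_g(\xi)=g$.

An element of valuation greater than $-1$ has its trace in $\cO_E$. If $v(J(\xi))<1-1/e$ and we take $v(g)=-1/e$, then $P_g\in\cO_E[\bfX]$. This contradicts $P_g(\xi)=g$.

Suppose that $v(J(\xi))<1$, so that $P_1\in\cO_E[\bfX]$. Let $f\in\cO_E[\bfX]$ vanish at $\xi$. Then $f\,b(\bfX,\xi)$ lies in the ideal in~\eqref{eq:cramer}. Dividing by $J(\xi)$ and taking traces, we obtain $fP_1\in(G_1,\ldots,G_m)\cO_E[\bfX]$. Hence, on the neighbourhood $P_1\ne0$ of $\ov\xi$, the $\cO_E$-scheme defined by the $G_j$ is the closure of $\xi$. Both remaining assertions follow.
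\end{proof}

For each $\xi\in Z'$ we choose $G_1,\ldots,G_m$ among the $F_i$ with independent differentials at $\xi$. We order them so that $G_j$ has support in $Q_j$ and length at most $H_j$. Put $J_\xi=\det(\partial G_j/\partial X_k)$ in the affine case, and $J_\xi=\det(X_k\,\partial G_j/\partial X_k)$ in the toric case. Then
\begin{equation}\label{eq:jac}
J_\xi\ \text{has support in $Q_0$ and length at most $H_0$.}
\end{equation}
In the affine case this holds because the lengths of the entries in row $j$ add up to at most $d_jH_j$. In the toric case we expand by multilinearity. The monomials $\bfX^{a_1},\ldots,\bfX^{a_m}$ contribute $\det(a_1,\ldots,a_m)\bfX^{a_1+\cdots+a_m}$, and $|\det(a_1,\ldots,a_m)|\le D_0$, since it is the mixed volume of the segments $[0,a_j]\subseteq Q_j$.

\begin{lemma}\label{lem:simple}
We have $\sum_{\xi\in Z'}\bigl(v(J_\xi(\xi))-v_0(\xi)\bigr)\ge\#Z'-R'$.
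\end{lemma}

\begin{proof}
Let $\tau(\xi)$ denote the summand and let $e=[E(\xi):E]$. We first show that $\tau(\xi)\ge1$ if $\xi$ is not integral.

In the affine case, choose $k$ with $v(\xi_k)$ minimal, so that $v(\xi_k)\le-1/e$ and $v_0(\xi)=d_0v(\xi_k)$. Homogenise $G_j$ to degree $d_j$. Let $M_l$ be the minor of the resulting Jacobian matrix at the vector $(1,\xi)/\xi_k$ obtained by deleting column $l$, where $0\le l\le m$. By Euler's identity this vector is in the kernel of the matrix, so $M_0=\pm M_k/\xi_k$. Lemma~\ref{lem:trace}, applied in the $k$th affine chart, gives $v(M_k)\ge1-1/e$. Since $M_0=J_\xi(\xi)\xi_k^{-\sum_{j\ge1}(d_j-1)}$, we get $\tau(\xi)\ge v(M_0)\ge1$.

In the toric case, an invertible monomial change of variables only affects the sign of $J_\xi(\xi)$. So we may assume that $v(\xi_2)=\cdots=v(\xi_m)=0$, and that $v(\xi_1)=0$ or $v(\xi_1)\ge1/e$ according as $\xi$ is integral or not. Let $a_j$ be the vector of the minima of the coordinates on $Q_j$. Let $J$ be the usual Jacobian determinant of the polynomials $\bfX^{-a_j}G_j$. Then
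$$
J_\xi(\xi)=\xi^{a_1+\cdots+a_m}\,\xi_1\cdots\xi_m\,J(\xi),\qquad v_0(\xi)=v(\xi^{a_1+\cdots+a_m}).
$$
Thus $\tau(\xi)=v(\xi_1)+v(J(\xi))$, and the claim follows from Lemma~\ref{lem:trace}.

If $\xi$ is integral, then in both cases $\tau(\xi)$ is the valuation estimated in Lemma~\ref{lem:trace}. Therefore each conjugacy class $\Omega\subseteq Z'$ over $E$ contributes at least $\#\Omega-1$ to the sum. If it contributes less than $\#\Omega$, then it reduces to a point of $Z_\fp$ that is not the reduction of any zero outside $\Omega$. There are at most $R'$ such classes.
\end{proof}

\subsection{Multiple zeros}

In the affine case, let $W$ be the set of exponents of the monomials of degree less than $d_0$. In the toric case, let $W$ be the set of interior lattice points of $Q_0$. For $a\in W$, the section $\bfX^a$ of $L_0$ vanishes on $\cX\setminus U$, and $v(\xi^a)>v_0(\xi)$ whenever $\xi$ is not integral.

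\begin{lemma}\label{lem:interp}
For each $\xi\in Z''$ there is a Laurent polynomial over $\ov K$ with support in $W$ that vanishes on $\cV(\ov K)\setminus\{\xi\}$ but not at $\xi$.
\end{lemma}

\begin{proof}
Put $G_j=F_j+\sum_{i>m}c_{j,i}F_i$ for $j=1,\ldots,m$, with general $c_{j,i}\in\ov K$. At a point of $U$ where some $F_i$ with $i>m$ is nonzero, the equations $G_j=0$ impose $m$ independent conditions on the $c_{j,i}$. So the zero set of the $G_j$ in $U$ is the union of $\cV(\ov K)$ and a finite set. Write $X=\cX_{\ov K}$, with canonical bundle $\omega$, and let $\fm$ be the maximal ideal at $\xi$. Then $A=\cO_{X,\xi}/(G_1,\ldots,G_m)$ is Artinian, and it is not a field because $\xi$ is multiple.

Let $\cK$ be the Koszul complex of $(G_1,\ldots,G_m)$ with terms
$$
\cK^q=\omega\otimes{\textstyle\bigwedge^q}(L_1\oplus\cdots\oplus L_m),\qquad 0\le q\le m.
$$
By the Kawamata--Viehweg vanishing theorem~\cite[Theorem~4.3.1]{Laz}, $H^i(X,\cK^q)=0$ for $i,q\ge1$. The exact sequence of complexes $0\to\cK^{\ge1}\to\cK\to\omega\to0$ therefore gives an exact sequence
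$$
H^0(X,\cK^m)\longrightarrow\HH^m(X,\cK)\longrightarrow H^m(X,\omega)\simeq\ov K.
$$

Near $\xi$ the $G_j$ form a regular sequence. So the hypercohomology with support in $\xi$ is $\HH^m_\xi(\cK)\simeq A$. Let $\rho\colon A\to H^m(X,\omega)$ be the resulting linear form. It factors through the $\cO_{X,\xi}$-linear map $A\to H^m_\xi(\omega)$, which is injective because $H^i_\xi(\cK^q)=0$ for $i<m$. The socle of $H^m_\xi(\omega)$ is $\operatorname{Ext}^m(\cO_X/\fm,\omega)$. It maps isomorphically onto $H^m(X,\omega)$, since this map is Serre dual to the evaluation $H^0(X,\cO_X)\to\cO_X/\fm$. Hence $\rho$ is nonzero on the socle of $A$.

This socle lies in $\fm A$, so $\ker\rho$ contains a unit $u$ of $A$. The image of $u$ in $\HH^m(X,\cK)$ comes from some $f\in H^0(X,\cK^m)$. The class of $f$ in the cokernel of $\cK^{m-1}\to\cK^m$ has germ $u$ at $\xi$, and germ zero at all other points. So $f(\xi)\ne0$, and $f$ vanishes at all other common zeros of the $G_j$. Finally, the global sections of $\cK^m=\omega\otimes L_1\otimes\cdots\otimes L_m$ are given by Laurent polynomials with support in $W$.
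\end{proof}

Put $\varphi(\xi)=(\xi^a)_{a\in W}$. Choose $Y_0\subseteq Y$ such that the vectors $\varphi(\eta)$, $\eta\in Y_0$, form a basis of the span $\Lambda$ of $\varphi(Y)$. By Lemma~\ref{lem:interp}, the vectors $\varphi(\xi)$, $\xi\in Z''\cup Y_0$, are linearly independent. We fix, independently of $\fp$, nonzero maximal minors $\Delta_1$ and $\Delta_2$ of the matrices
$$
(\varphi(\xi))_{\xi\in Z''}\qquad\text{and}\qquad(\varphi(\xi))_{\xi\in Z''\cup Y_0}.
$$
An empty determinant is equal to $1$.

\begin{lemma}\label{lem:multiple}
We have
$$
v(\Delta_1\Delta_2)-\sum_{\xi\in Z''\cup Y_0}\mu_\xi v_0(\xi)\ge\max\{0,\ \#Z''-R''-\gamma_\fp\}.
$$
\end{lemma}

\begin{proof}
For $\xi\in Z''\cup Y$ choose $a(\xi)\in Q_0\cap\Z^m$ with $v(\xi^{a(\xi)})=v_0(\xi)$. We take it constant on conjugacy classes over $E$, and zero for integral points. Put $u_\xi=\varphi(\xi)/\xi^{a(\xi)}\in\ov\cO^W$. Its reduction $\ov u_\xi$ is $\varphi(\ov\xi)$ if $\xi$ is integral, and zero otherwise. The left-hand side equals $v(\Delta_1^*\Delta_2^*)$, where $\Delta_i^*$ is formed from the $u_\xi$ in the same way as $\Delta_i$ from the $\varphi(\xi)$. In particular, it is nonnegative.

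Suppose that $Z''$ consists of $k$ conjugacy classes over $E$. For a class $\Omega$ of size $e$, take $\xi\in\Omega$ and a uniformiser $\pi$ of $E(\xi)$, and write
$$
u_\xi=c_{\Omega,0}+\pi c_{\Omega,1}+\cdots+\pi^{e-1}c_{\Omega,e-1},\qquad c_{\Omega,i}\in\cO_E^W.
$$
Then $\ov c_{\Omega,0}=\ov u_\xi$. The rows indexed by $\Omega$ are obtained from the $c_{\Omega,i}$ by the Vandermonde matrix of the conjugates of $\pi$, whose determinant has valuation at least $\binom e2/e=(e-1)/2$. Hence
$$
v(\Delta_1^*)\ge(\#Z''-k)/2.
$$

The space $\Lambda$ is defined over $K$, since $Y$ is Galois stable. Let $y_1,\ldots,y_r$ be a basis of its lattice of points in $\cO_E^W$. This lattice is a direct summand, so the $\ov y_j$ are independent, and every $u_\eta$ with $\eta\in Y$ is an $\ov\cO$-linear combination of the $y_j$. Therefore
$$
v(\Delta_2^*)\ge(\#Z''-k)/2+v(\Delta),
$$
where $\Delta$ is a maximal minor of the matrix over $\cO_E$ with rows $c_{\Omega,i}$ and $y_j$. Let $\ell$ be the rank of the vectors $\ov u_\xi$, $\xi\in Z''$, modulo the span of the $\ov y_j$. The reductions of the $k+r$ rows $c_{\Omega,0}$ and $y_j$ have rank $\ell+r$, so $v(\Delta)\ge k-\ell$. Altogether, $v(\Delta_1^*\Delta_2^*)\ge\#Z''-\ell$.

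It remains to check that $\ell\le R''+\gamma_\fp$. The points that are not integral contribute nothing to $\ell$, and neither do those with the same reduction as a point of $Y$. The points that reduce into $Z_\fp$ contribute at most $R''$. By Lemma~\ref{lem:connect}, every remaining point reduces into a geometric component $\Gamma$ of a leaf of level $m$ in the fibre over $\fp$. The complete curve $\Gamma$ is not contained in the affine scheme $U$. So the sections $\bfX^a$, $a\in W$, have a common zero on its normalisation, and span there a space of dimension at most $\deg_{L_0}\Gamma$. Thus $\varphi(\Gamma\cap U)$ has rank at most $\deg_{L_0}\Gamma$, and these degrees add up to at most $\gamma_\fp$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:dense} and~\ref{thm:mixed}}\label{sec:proof}

Consider the nonzero algebraic number
$$
\Theta=\Delta_1\Delta_2\prod_{\xi\in Z'}J_\xi(\xi).
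$$
We combine~\eqref{eq:lambda} with Lemmas~\ref{lem:simple} and~\ref{lem:multiple} and the inequality $\nu_\fp\le\gamma_\fp$. For every $\fp$ and every extension $v$ of $\ord_\fp$ to $\ov K$, this gives
\begin{equation}\label{eq:finite}
\delta_\fp-\gamma_\fp\le v(\Theta)-\sum_{\xi\in Z\cup Y_0}\mu_\xi v_0(\xi).
\end{equation}

By Lemma~\ref{lem:bezout}, the determinants $\Delta_1$ and $\Delta_2$ have size at most $D_0\le H_0$. So Hadamard's inequality and~\eqref{eq:jac} give, for every embedding $\sigma\colon\ov K\hookrightarrow\C$,
\begin{equation}\label{eq:infinite}
\log|\sigma(\Theta)|\le\sum_{\xi\in Z\cup Y_0}\mu_\xi\Bigl(\log\max_{a\in Q_0\cap\Z^m}|\sigma(\xi)^a|+\log H_0\Bigr).
\end{equation}
We sum~\eqref{eq:finite} and~\eqref{eq:infinite}, with the usual weights, over the places of a finite extension of $K$ containing the coordinates of all these points. The terms involving $\Theta$ cancel by the product formula, and we obtain
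$$
\frac1n\sum_\fp(\delta_\fp-\gamma_\fp)\log\Np\le\sum_{\xi\in Z\cup Y_0}\mu_\xi\bigl(\hcan(\xi)+\log H_0\bigr).
$$
By~\eqref{eq:bezout}, it follows that $n^{-1}\sum_\fp\delta_\fp\log\Np\le\sum_{j=0}^mD_j\log H_j$. Since $H_0=D_0H_1\cdots H_m$, this proves Theorem~\ref{thm:mixed}.

For Theorem~\ref{thm:dense}, we append zero polynomials if $s<m$, and apply the affine case with $K=\Q$ and
$$
d_1=\cdots=d_m=d,\quad d_0=\max\{d,m(d-1)\},\quad H_1=\cdots=H_m=H.
$$
Then $D_0=d^m$ and $\sum_{j=1}^m(D_0+D_j)=\kappa(m,d)$. So $\fA=\prod_pp^{\delta_p}$ has the required size, and $|T_p-T|\le\ord_p\fA$ by~\eqref{eq:defect}. If the complex zero set is finite and $\delta_p=0$, then $\nu_p=0$, so the zero set modulo $p$ is finite as well. \qed

\subsection{Proof of Corollary~\ref{cor:codim}}

It is enough to bound the sum over a finite set $S$ of primes. Over an algebraically closed field, consider the pullback of the system by a general affine map $\psi\colon\A^c\to\A^m$. The number of its isolated zeros is the sum of the degrees of the components of codimension $c$. For each of the fields $\ov\Q$ and $\ov\F_p$, $p\in S$, fix a nonzero polynomial in the coefficients of $\psi$ whose nonvanishing guarantees this.

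We substitute suitable powers of one variable $z$ for these coefficients, so that all the polynomials remain nonzero. They then have finitely many roots. Let $z$ be a root of unity of sufficiently large prime order $q$, and let $K=\Q(z)$. The reductions of $z$ at the primes above $S$ also have order $q$. So $\psi$ is general over $K$ and modulo each of these primes.

The polynomials $F_i\circ\psi$ have $c$ variables, degree at most $d$ and length at most $H(c+1)^d$. Also, $\sum_{\fp\mid p}\log\Np=n\log p$ for $p\in S$, as $p$ is unramified. It remains to apply Theorem~\ref{thm:mixed} as in the previous proof. \qed

\section{Lower Bounds}

\subsection{Main results}

We abbreviate $\kappa=\kappa(m,d)$. Let $\Phi_m(d,H)$ be the maximum of $\sum_p|T_p-T|\log p$ over the systems in Theorem~\ref{thm:dense}. All the systems used for the lower bounds below have finitely many complex zeros.

\begin{theorem}\label{thm:asymp}
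Fix $m\ge1$, and let $d,H\ge2$. Then
$$
\Phi_m(d,H)\sim\kappa\log H+md^m\log d\qquad\text{as }\max\{d,H\}\to\infty.
$$
For fixed $d$ we have $\Phi_m(d,H)=\kappa\log H+O_{m,d}(1)$.
\end{theorem}

Each coefficient $D_0+D_j$ in Theorem~\ref{thm:mixed} is optimal too.

\begin{theorem}\label{thm:sparse}
Fix $Q_0,\ldots,Q_m$, with $d_0=\sum_{k=1}^m(d_k-1)$ in the affine case, and fix $j\in\{1,\ldots,m\}$. There is a number field $K$ and, for all large $H_j$, a system as in Theorem~\ref{thm:mixed} with $s=m$ and the other $H_k$ fixed, such that
$$
\frac1n\sum_\fp|T_\fp-T|\log\Np\ge(D_0+D_j)\log H_j-O(1).
$$
\end{theorem}

Finally, we count each exceptional prime only once.

\begin{theorem}\label{thm:rad}
Fix $m,d\ge2$. For all large $H$ there are systems of $m$ polynomials of degree $d$ and length at most $H$, with $d^m$ complex zeros, of each of the following kinds.
\begin{enumerate}
\item Over $\cO_K$, for a number field $K$ depending only on $m$ and $d$, with $n^{-1}\sum_{T_\fp\ne T}\log\Np\ge\kappa\log H-O(1)$.
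\item Over $\Z$, with $\sum_{T_p\ne T}\log p\ge\kappa\log H-O(1)$, provided that the $abc$ conjecture holds.
\item Over $\Z$, unconditionally, with $\sum_{T_p\ne T}\log p\ge\frac12\kappa\log H$.
\end{enumerate}
\end{theorem}

\subsection{Preparation}

\begin{lemma}\label{lem:rad}
Fix a finite subset of $K$. For large $B$, consider the $t\in\cO_K$ with $|\sigma(t)-2B|\le B$ for all embeddings $\sigma$. At least half of them satisfy, for every $\theta$ in this subset,
$$
\sum_{\ord_\fp(t-\theta)>0}\log\Np\ge n\log B-O(1).
$$
\end{lemma}

\begin{proof}
The number of such $t$ is of order $B^n$. Let $b\in\Z$ be a denominator of $\theta$ and put $\alpha=b(t-\theta)$. The norm of $\alpha$ is of order $B^n$. A nonzero element of an ideal of norm $N$ has a conjugate of absolute value at least $N^{1/n}$. By a packing argument, $\alpha$ lies in this ideal for $O(B^n/N)$ values of $t$. So the average over $t$ of $\sum_\fp\max\{0,\ord_\fp\alpha-1\}\log\Np$ is
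$$
O\Bigl(\sum_\fp\sum_{k\ge2}(\Np)^{-k}\log\Np\Bigr)=O(1),
$$
and the result follows from Markov's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:asymp}}

The upper bounds are given by Theorem~\ref{thm:dense}. Fix linearly independent monic polynomials $M_0,\ldots,M_m\in\Z[t]$ of degree $m$ whose $m(m+1)$ roots are distinct integers. A general choice of the roots will do. There are linear forms $A_0,\ldots,A_m$ over $\Z$ and an integer $c\ne0$ with $A_i(M_0(t),\ldots,M_m(t))=ct^i$. For an integer $t$ and $2\le q_1,\ldots,q_m\le d$, consider
$$
F_i=(A_i-tA_{i-1})(1,X_1^{q_1},\ldots,X_m^{q_m}),\qquad i=1,\ldots,m.
$$
We discard a finite set of primes depending only on $m$. In the remaining characteristics at most one $M_j(t)$ vanishes, and the system is equivalent to
$$
M_0(t)X_j^{q_j}=M_j(t),\qquad j=1,\ldots,m.
$$
For large $t$ we have $T=q_1\cdots q_m$. If $p\mid M_0(t)$, then $T_p=0$. If $p\mid M_j(t)$ or $p=q_j$ for some $j\ge1$, then $T_p\le T/q_j$.

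For large $H$, we apply Lemma~\ref{lem:rad} to the roots of the $M_j$. We take for $B$ a small constant multiple of $H$, so that the $F_i$ have length at most $H$. The primes dividing $M_0(t)\cdots M_m(t)$ then contribute at least
\begin{equation}\label{eq:lower}
mT\Bigl(1+\sum_{j=1}^m(1-1/q_j)\Bigr)\log H-O_m(T)
\end{equation}
to $\sum_p|T_p-T|\log p$. For $m\ge2$ and $q_1=\cdots=q_m=d$, this is $\kappa\log H-O_m(d^m)$. For $m=1$ we get the same estimate from the polynomials $tX^d-1$ and $X^d-t$. They have $T=0$, and $T_p=d$ when $p\mid t^2-1$ and $p\nmid d$. This settles the case of fixed $d$.

Passing to subsequences, we may now assume that $d\to\infty$ and that $H$ is bounded or tends to infinity. Let $q_1,\ldots,q_m$ be the $m$ largest primes up to $d$, so that $q_j\sim d$. If $H\to\infty$, only $O_m(B/d+1)=o(B)$ values of $t$ make $M_0(t)\cdots M_m(t)$ divisible by some $q_j$, and we avoid them. Then~\eqref{eq:lower} is asymptotic to $\kappa\log H$, and the primes $q_j$ contribute a further $(1-o(1))md^m\log d$. If $H$ is bounded, this last contribution suffices, and the system $X_j^{q_j}-1$, $j=1,\ldots,m$, provides it. \qed

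\subsection{Proof of Theorem~\ref{thm:sparse}}

Choose general integer Laurent polynomials $F_k$ with support in $Q_k$ for $k\ne j$, and $P_0,P_1$ with support in $Q_j$. By Bertini's theorem, the $F_k$ define a smooth curve $\ov C\subseteq\cX_\C$ transversal to the boundary divisor $\partial=\cX_\C\setminus U_\C$. Put $C=\ov C\setminus\partial$. In both the affine and the toric case $L_0\simeq\omega(\partial)\otimes L_1\otimes\cdots\otimes L_m$. By adjunction, the Euler characteristic of $C$ is
$$
\chi(C)=\deg_{L_j}\ov C-\deg_{L_0}\ov C=D_0-D_j.
$$
The map $P_0/P_1\colon\ov C\to\PP^1$ is finite of degree $D_0$, and it has $D_0$ distinct poles on $C$. Let $T(\theta)$ be the number of zeros of $P_0-\theta P_1$ on $C$. Then
$$
\sum_{\theta\in\C}(D_0-T(\theta))=2D_0-\chi(C)=D_0+D_j.
$$

Let $K$ contain the finitely many $\theta$ with $T(\theta)<D_0$. We take $F_j=P_0-tP_1$, with $t$ as in Lemma~\ref{lem:rad} and $B$ a small multiple of $H_j$. Then $T=D_0$. We also apply Theorem~\ref{thm:mixed} to the fixed systems with parameters $\theta$, after clearing denominators. It shows that, outside a finite set of primes independent of $t$, the condition $\ord_\fp(t-\theta)>0$ implies $T_\fp=T(\theta)$. After enlarging this set, the condition holds for at most one $\theta$. Summing over $\theta$ gives the result. \qed

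\subsection{Proof of Theorem~\ref{thm:rad}}

A system of $m$ complex polynomials of degree at most $d$ has $d^m$ isolated zeros in $\C^m$ exactly when two polynomials in its coefficients are nonzero. One is the resultant of the parts of degree $d$, which is irreducible of total degree $md^{m-1}$. The other is the discriminant of the homogenised system, which is irreducible of total degree $m(m+1)(d-1)d^{m-1}$, see~\cite{Ben,BJ}. These degrees are different and add up to $\kappa$.

Hence, for a general pencil $F_i=P_{i,0}-tP_{i,1}$ over $\Z$, the values of $t$ with fewer than $d^m$ isolated zeros are the roots of a squarefree polynomial $f\in\Z[t]$ of degree $\kappa$. Let $K$ be its splitting field. As in the previous proof, $\fp\mid f(t)$ implies $T_\fp<d^m$ outside a fixed finite set of primes. So (1) follows from Lemma~\ref{lem:rad}. Under the $abc$ conjecture, $f(t)$ is a fixed integer times a squarefree number for a set of positive integers $t$ of positive density~\cite[Theorem~1]{Gra}. This gives (2).

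For (3), let each $F_i$ be a product of $d$ affine linear polynomials, with random integer coefficients in $[-B,B]$, where $B=H^{1/d}/(m+1)$. Choosing one factor from each $F_i$ and taking linear parts gives $d^m$ determinants of size $m$. Choosing two factors from one $F_i$ and one from each of the others gives $md^{m-1}\binom d2$ determinants of size $m+1$. Over any algebraically closed field, there are $d^m$ isolated zeros exactly when none of these determinants vanishes.

A determinant of size $k$ takes any given value with probability $O(B^{-k}\log B)$, see~\cite[Theorem~4]{Shp}. For small $\varepsilon>0$, at most $B^{k-\varepsilon+o(1)}$ integers of size $O(B^k)$ have radical below $B^{k-\varepsilon}$. So, with probability $1-o(1)$, each determinant of size $k$ is nonzero and has radical at least $B^{k-\varepsilon}$. The determinants are pairwise coprime polynomials in the coefficients. By Ekedahl's sieve~\cite[Lemma~5.1]{Poo}, with probability at least $1/2$ no prime above a suitable constant divides two of them. We thus find a system with
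\begin{align*}
\sum_{T_p\ne T}\log p&\ge\Bigl(md^m+m(m+1)d^{m-1}\tbinom d2-O(\varepsilon)\Bigr)\log B\\
&=\Bigl(\frac{\kappa+md^{m-1}}2-O(\varepsilon)\Bigr)\log H,
\end{align*}
and it remains to take $\varepsilon$ small. \qed

\section{An Application to Periodic Points}

Let $\boldsymbol F=(F_1,\ldots,F_m)$ be a system of polynomials in $\Z[\bfX]$ of degree at most $d\ge2$ and length at most $H\ge1$. Let $N_k$ and $N_{k,p}$ be the numbers of isolated fixed points of its $k$th iterate $\boldsymbol F^{(k)}$ over $\C$ and over $\ov\F_p$. When there are finitely many complex fixed points, the exceptional primes in~\cite[Theorem~4.3]{DOSS} divide an integer of height $O_{d,H,m}(d^{k(3m+2)})$.

\begin{theorem}\label{thm:per}
For every such system and every $k\ge1$,
$$
\sum_p|N_{k,p}-N_k|\log p\le m(m+1)d^{km}\Bigl(\frac{d^k-1}{d-1}\log H+\log2\Bigr)+mkd^{km}\log d.
$$
\end{theorem}

\begin{proof}
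By induction, $F_i^{(k)}$ has length at most $H^{(d^k-1)/(d-1)}$. The polynomials $F_i^{(k)}-X_i$ have at most twice this length, and degree at most $d^k$. We apply Theorem~\ref{thm:dense} to them.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:asymp} determines the extremal behaviour when each prime is weighted by the change that it causes. For the product of the distinct exceptional primes over $\Q$, two questions remain. First, we have not removed the factor $2$ in Theorem~\ref{thm:rad}(3) without the $abc$ conjecture. It would be enough to show that the polynomial $f$ in its proof takes nearly squarefree values. Second, we do not know whether the term of order $d^m\log d$ is needed for this product.

In the toric case of Theorem~\ref{thm:mixed}, the condition $0\in Q_j$ is only a normalisation. The condition $\dim Q_j=m$ is used for the positivity of mixed degrees and for the vanishing theorem in Lemma~\ref{lem:interp}. It would be interesting to find the sharp bound for polytopes of smaller dimension.

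\end{document}
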